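\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\title[A short proof of boundedness for foliated surfaces]{A short proof of boundedness for log canonical models of foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cY{{\mathcal{Y}}}
\newcommand\sF{{\mathscr{F}}}
\newcommand\sG{{\mathscr{G}}}
\newcommand\bC{\mathbb{C}}
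\newcommand\bP{\mathbb{P}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fm{\mathfrak{m}}
\newcommand\sHom{\mathcal{H}om}

\begin{document}

\begin{abstract}
Y.-A.~Chen proved that the minimal partial du Val resolutions of log canonical models of foliated surfaces of general type are bounded once the Hilbert function $P$ is fixed. We give a short proof. A Cartier index is read off from the point at which $P(m+1)-P(m)-mK_\sF^2$ is smallest. After that, the Hodge index theorem and Kawamata--Viehweg vanishing embed the surfaces, and the foliations are parametrized by matrices.
\end{abstract}

\maketitle

\section*{Introduction}
A moduli theory for McQuillan's canonical models of foliated surfaces \cite{McQ08} has to begin with boundedness. For models of general type with a given Hilbert function, Hacon and Langer \cite{HL21} proved effective birationality, and Chen \cite{Che21a} proved that the minimal partial du Val resolutions are bounded. Since canonical foliation singularities do not persist under small deformations, Chen then introduced log canonical models and extended the theorem to them \cite[Theorem 0.2]{Che21b}. The purpose of this paper is to give a simpler proof of that extension, in the following form. (See Theorem~\ref{main}.)

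\begin{thm}[Chen]\label{intro_main}
For a function $P:\bZ_{\geq0}\to\bZ$, let $\cS_P$ be the set of minimal partial du Val resolutions $(Y,\sG,D)$ of log canonical models $(X,\sF)$ of general type with $\chi(mK_\sF)=P(m)$ for all $m\geq0$. There are a flat projective morphism $\mu:\cY\to T$ of normal quasi-projective varieties, a family of foliations $\cG$ on $\cY$ over $T$, and a reduced divisor $\cD$ flat over $T$ with the following property. Put $\cF=\cG(-\cD)$. Every $(Y,\sG,D)\in\cS_P$ admits an isomorphism $\rho:Y\to\cY_t$, for some $t\in T$, such that
\[\rho^*(\cG|_{\cY_t})=\sG,\qquad \rho^{-1}(\cD_t)=D,\qquad \rho^*(\cF|_{\cY_t})=\sG(-D).\]
\end{thm}

The theorem in \cite{Che21b} states the last equality, and the version for triples appears in the remark following its proof. There $\cF$ is itself called a family of foliations. When $D\neq0$ this term has to allow a subsheaf of $T_{\cY/T}$ that is not saturated (see Example~\ref{unsaturated}), so we record both $\cF$ and its saturation $\cG$.

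The original proof has three parts. The first, taken from \cite{HL21}, bounds the Cartier index. It uses the singular Riemann--Roch theorem, the value of the correction term at each type of singularity, McQuillan's non-torsion theorem at cusps, and a finiteness lemma for sums of unit fractions. The second embeds $Y$ by means of the cone theorem and Langer's Reider-type theorem on normal surfaces \cite{Lan01}. The third bounds the foliations with relative hulls and Quot schemes. For canonical models of given index, Passantino \cite{Pas24} bounds the surfaces instead by the Koll\'ar--Matsusaka inequalities and Koll\'ar's boundedness theorem for polarized surfaces. Boundedness results for other classes of foliated surfaces \cite{SS23,SSV25,CZ26} rest on Birkar's effective birationality or on boundedness of generalized pairs.

None of these tools is needed here. The main new observation is that the first difference of $P$, at even arguments, is a linear function plus local terms which all attain their minima simultaneously. They therefore cannot cancel, and $P$ exhibits a Cartier index directly. We do not have to count the singular points, to compute the contribution of a dihedral point, or to know whether $K_\sF$ is torsion at a cusp. The outcome is explicit. (See Propositions~\ref{index} and~\ref{embedding}.)

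\begin{thm}\label{intro_eff}
Let $(Y,\sG,D)\in\cS_P$. Put $v=\lim_{k\to\infty}2P(k!)/(k!)^2$, and let $r$ be the first positive even integer at which $P(m+1)-P(m)-vm$ attains its minimum over the positive even integers. Then $rK_Y$ and $r(K_\sG+D)$ are Cartier, and
\[H=r(4r+10)\big(K_Y+4r(K_\sG+D)\big)\]
is very ample. Moreover, $\sG(-D)\otimes\cO_Y(3H)$ is globally generated.
\end{thm}

The only input from foliation theory is the local classification of singularities, which is already needed to define $\cS_P$. Several of the other ideas are borrowed. The adjoint polarization comes from \cite{HL21,Che21a}, and the Hodge index theorem is used to bound its degree in \cite{Pas24}. Our criterion for very ampleness adapts to quotient singularities Bauer's estimate for Seshadri constants \cite[Theorem 3.1]{Bau99}, combined with Demailly's method of separating jets \cite{Dem92}. The local term at a terminal point, which we compute directly, can also be extracted from the formulas in \cite[\S1.1.3 and \S2.1]{HL21}.

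\section{Preliminaries}
The ground field is $\bC$. A surface is a complete normal algebraic space of dimension two; smooth surfaces are then projective. The base and the total space of a family are of finite type and may be disconnected.

\subsection{Divisors on normal surfaces}
Pullbacks and intersection numbers of Weil divisors are those of Mumford \cite[\S1]{Sak84}. We write $\{t\}=t-\lfloor t\rfloor$. The Hodge index theorem is used in the form $A^2\,G^2\leq(A\cdot G)^2$ whenever $A^2>0$.

Let $\pi:S\to X$ be a resolution and $G$ a Weil divisor on $X$. If $B$ is an integral divisor with $\pi_*B=G$ and $B\geq\lfloor\pi^*G\rfloor$, then $\pi_*\cO_S(B)=\cO_X(G)$, because the pullback of an effective divisor is effective. The Leray spectral sequence gives
\begin{equation}\label{leray}
\chi(X,G)=\chi(S,B)+\sum_{x\in X}\ell_x(B),\qquad \ell_x(B):=\dim\big(R^1\pi_*\cO_S(B)\big)_x.
\end{equation}

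On surfaces, Kawamata--Viehweg vanishing needs no normal crossing hypothesis.

\begin{thm}[{\cite[Theorems 2.2 and 5.1]{Sak84}}]\label{vanishing}\leavevmode
\begin{enumerate}
\item If a $\bQ$-divisor $M$ on $S$ has non-negative degree on every curve in $\pi^{-1}(x)$, then $\ell_x(K_S+\lceil M\rceil)=0$.
\item If $M$ is a nef $\bQ$-divisor with $M^2>0$ on a normal projective surface $V$, then $H^i(V,K_V+\lceil M\rceil)=0$ for $i>0$.
\end{enumerate}
\end{thm}

For a singular point $y$ of a surface, $Z_y$ denotes the fundamental cycle on the minimal resolution. For a smooth point it denotes the exceptional curve of the blowup. In both cases $Z_y$ has non-positive degree on every exceptional curve.

\begin{thm}[{\cite[Theorem 2.3, Corollary 2.6]{Art62}, \cite[Theorem 4]{Art66}}]\label{artin}
Let $Y$ be a surface with rational singularities and $\sigma:S\to Y$ its minimal resolution. Then $Y$ is projective. An integral divisor on $S$ of degree zero on all exceptional curves is the pullback of a Cartier divisor. For a singular point $y$ and $k\geq1$, one has $\sigma_*\cO_S(-kZ_y)=\fm_y^k$.
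\end{thm}

\subsection{Very ampleness on surfaces with quotient singularities}

\begin{prop}\label{very_ample}
Let $Y$ be a projective surface with quotient singularities, and let $e$ be an integer with $-Z_y^2\leq e$ for all $y\in Y$. If $A$ is an ample Cartier divisor and $A-K_Y$ is ample, then $(4e+10)A$ is very ample.
\end{prop}

\begin{proof}
Take $x,y\in Y$, possibly equal. Let $\sigma:W\to Y$ be the minimal resolution followed by the blowup of the smooth points of $Y$ in the set $\{x,y\}$. Let $E$ be the exceptional divisor of this blowup, and write $A$ also for $\sigma^*A$. The discrepancies on the minimal resolution lie in $(-1,0]$, so
\[\lceil K_W-\sigma^*K_Y\rceil=E.\]
Put $Z=Z_x+Z_y+E$ and $a=-Z^2$. We have $a\leq\max\{9,4e\}$ if $x=y$, and $a\leq2\max\{4,e\}$ otherwise. Hence $a\leq4e+5$.

\begin{claim}
$(a+4)A-Z$ is nef.
\end{claim}
This is clear on exceptional curves. For any other irreducible curve $C$, put $d=A\cdot C\geq1$ and $z=Z\cdot C\geq0$. Then $K_W\cdot C\leq(\sigma^*K_Y+E)\cdot C\leq d+z$, so $C^2\geq-2-d-z$ by adjunction. By the Hodge index theorem,
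\[-2-d-z+2dz-ad^2\leq(C+dZ)^2\leq d^2/A^2\leq d^2.\]
Thus $dz\leq(2d-1)z\leq(a+4)d^2$, which proves the claim.

Let $k=4e+10$. By the claim, $M=\big((k-1)A-Z\big)+\sigma^*(A-K_Y)$ is nef and big. Since $K_W+\lceil M\rceil=kA-Z_x-Z_y$, Theorems~\ref{vanishing} and~\ref{artin} give
\[H^1(Y,\fm_x\fm_y\otimes\cO_Y(kA))\subset H^1(W,kA-Z_x-Z_y)=0.\]
So $|kA|$ separates points and tangent vectors.
\end{proof}

\subsection{Foliations in families}
A \emph{foliation} on a normal variety $Y$ is here a saturated rank one subsheaf $\sG\subset T_Y$, and $K_\sG$ is defined by $\sG\cong\cO_Y(-K_\sG)$. A \emph{foliated triple} $(Y,\sG,D)$ has in addition a reduced divisor $D$, possibly zero. We put $\sG(-D)=(\cI_D\otimes\sG)^{**}\subset\sG$. A \emph{family of foliations} on $\cY$ over $T$ is a foliation on $\cY$ tangent to the fibers, that is, contained in $T_{\cY/T}=\sHom(\Omega_{\cY/T},\cO_\cY)$. A set of foliated triples is \emph{bounded} if it satisfies the conclusion of Theorem~\ref{intro_main}.

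\begin{lem}\label{generic}
Let $\cY\to B$ be projective with $B$ integral, and take finitely many coherent sheaves on $\cY$ and maps between them. Over a dense open subset of $B$, the sheaves are flat and have free direct images, and kernels, images, cokernels, $\sHom$ sheaves and direct images commute with restriction to fibers.
\end{lem}

\begin{proof}
Generic flatness, applied to the sheaves and to the cokernels, takes care of kernels and images. On a finite affine cover, a presentation of the first argument expresses $\sHom$ as a kernel. For direct images, see \cite[III.12.8 and III.12.9]{Har77}.
\end{proof}

\begin{prop}\label{family}
Fix an integer $d$. The foliated triples $(Y,\sG,D)$ such that the surface $Y$ has a very ample divisor $H$ with $H^2\leq d$ and $\sG(-D)\otimes\cO_Y(3H)$ globally generated form a bounded set.
\end{prop}

\begin{proof}\leavevmode
\begin{enumerate}
\item As $h^0(H)\leq H^2+2$, the divisor $H$ embeds $Y$ in $\bP^{d+1}$. By Chow's boundedness theorem \cite[Lemme 2.4]{Gro61}, the integral surfaces of degree at most $d$ in $\bP^{d+1}$ all occur as fibers of one closed subscheme $\cY\subset\bP^{d+1}\times B$, with $B$ of finite type. By Lemma~\ref{generic} and noetherian induction, $B$ is a finite union of locally closed subvarieties over each of which $T_{\cY/B}(3)$ has sections $v_1,\dots,v_N$ restricting to a basis of $H^0(T_{\cY_b}(3))$ on every fiber. We treat these subvarieties one at a time.

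\item Pull the family back to $T=B\times\operatorname{Mat}_{N\times N}$, with matrix coordinates $a_{ij}$. The sections $\sum_ja_{ij}v_j$ define a map
\[\varphi:\cO_\cY(-3)^{\oplus N}\longrightarrow T_{\cY/T}.\]
By global generation, each of our triples has a point $t$ with $\cY_t=Y$ and $\operatorname{im}\varphi_t=\sG(-D)$. Call these points \emph{marked}.

Relative vector fields pull back under any base change, so $\varphi$ is defined over every subvariety of $T$. By noetherian induction, we may assume that $T$ is integral and that the marked points are dense, and we may shrink $T$. So let $T$ be smooth and affine and $\cY\to T$ flat. The marked fibers are normal and integral, hence so are all fibers after shrinking \cite[12.2.4]{Gro66}. Then $\cY$ is normal and integral.

\item Define
\begin{align*}
\cE&=\operatorname{im}\varphi, & \cG&=\ker\big(T_{\cY/T}\to(T_{\cY/T}/\cE)^{**}\big),\\
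\cI&=\ker\big(\cO_\cY\to\sHom(\cG/\cE,\cG/\cE)\big), & \cF&=(\cI\otimes\cG)^{**}.
\end{align*}
Thus $\cG$ is the saturation of $\cE$, and $\cI$ is the annihilator of $\cG/\cE$. By Lemma~\ref{generic}, we may assume that these constructions commute with restriction to fibers and that the subscheme $\cD$ defined by $\cI$ is flat over $T$. On a marked fiber, $\cG$, $\cD$ and $\cF$ then restrict to $\sG$, $D$ and $\sG(-D)$. After a last shrinking, all fibers of $\cD$ are empty or reduced of pure dimension one \cite[12.2.1]{Gro66}, so $\cD$ is a reduced divisor. Finally, $\cG$ has rank one and is saturated in $T_{\cY/T}$, hence in $T_\cY$. So it is a family of foliations. \qedhere
\end{enumerate}
\end{proof}

\section{Log canonical models and their resolutions}
The definitions in this section are those of \cite{Che21b}. Let $\sF$ be a foliation on a surface $X$. For a birational morphism $\pi:S\to X$, let $\sF_S$ be the induced foliation. The \emph{discrepancy} of an exceptional curve is its coefficient in $K_{\sF_S}-\pi^*K_\sF$. The foliation is \emph{terminal} (resp.\ \emph{canonical}) at $x$ if all discrepancies over $x$ are positive (resp.\ non-negative). It is \emph{log canonical} if they are at least $0$ for invariant curves and at least $-1$ for the others.

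\begin{defn}\label{lcm}
The pair $(X,\sF)$ is a \emph{log canonical model} if
\begin{enumerate}
\item $\sF$ is log canonical, and $X$ is smooth or has a cyclic quotient singularity wherever $\sF$ is not canonical;
\item $K_\sF$ is nef;
\item no irreducible curve $C$ satisfies both $K_\sF\cdot C=0$ and $C^2<0$.
\end{enumerate}
It is \emph{of general type} if $K_\sF$ is big.
\end{defn}

For a model of general type we have $K_\sF^2>0$. By the Hodge index theorem on a resolution, a curve orthogonal to $K_\sF$ would have negative square. Therefore
\begin{equation}\label{positive}
K_\sF\cdot C>0\quad\text{for every irreducible curve }C\subset X.
\end{equation}

We need the following part of the local classification.

\begin{thm}\label{classification}
Let $(X,\sF)$ be a log canonical model and $\pi:S\to X$ the minimal resolution of $X$. Every singular point $x$ of $X$ is of one of these types.
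\begin{enumerate}
\item[(T)] $\sF$ is terminal at $x$. The fiber $\pi^{-1}(x)$ is a Hirzebruch--Jung string $C_1,\dots,C_s$, with $K_{\sF_S}\cdot C_1=-1$ and $K_{\sF_S}\cdot C_j=0$ for $j>1$.
\item[(Q)] $\sF$ is not terminal at $x$, the point $x$ is a quotient singularity, and $2K_\sF$ is Cartier at $x$.
\item[(C)] $x$ is a cusp: the reduced fiber $\Gamma_x$ is a cycle of smooth rational curves or a rational curve with one node. Near $\Gamma_x$ one has $K_{\sF_S}=\pi^*K_\sF$.
\end{enumerate}
\end{thm}

This is due to McQuillan \cite[Corollary I.2.2, Fact I.2.4, Theorem III.3.2]{McQ08}. See also \cite[\S2]{HL21}, and \cite{Che23} and \cite[\S3]{LMX23} for purely local treatments. At the non-canonical points $K_\sF$ is even Cartier; see also \cite[\S2]{SS23}.

\begin{defn}\label{mpdvr}
Let $(X,\sF)$ be a log canonical model of general type. Resolve minimally the points of types (Q) and (C), and let $f:Y\to X$ be the relative canonical model of the resulting surface. It is obtained by contracting the exceptional smooth rational $(-2)$-curves. Let $\sG$ be the induced foliation, and let $D$ be the reduced exceptional divisor with $K_\sG+D=f^*K_\sF$. The triple $(Y,\sG,D)$ is the \emph{minimal partial du Val resolution} of $(X,\sF)$.
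\end{defn}

By construction, $K_Y$ is positive on the $f$-exceptional curves, and each singular point of $Y$ is du Val or of type (T). The morphism $\pi$ factors through the minimal resolution $\sigma:S\to Y$.

\begin{rmk}
That $D$ is a reduced divisor also comes from the classification. Over a canonical non-terminal point, $K_{\sF_S}-\pi^*K_\sF$ is zero or half the sum of two $(-2)$-curves, so $D=0$ there. At a non-canonical point, a vector field generating $\sF$ lifts to the minimal resolution. Then $D$ is the image of its divisor of zeros, which is reduced by log canonicity.
\end{rmk}

\section{Boundedness}
Throughout this section, $(X,\sF)$ is a log canonical model of general type with $\chi(mK_\sF)=P(m)$, and $\pi:S\to X$ is the minimal resolution. We put
\[L=\pi^*K_\sF,\qquad v=K_\sF^2=L^2,\qquad w=K_\sF\cdot K_X=L\cdot K_S.\]

\subsection{The index from the Hilbert function}
Let $x$ be of type (T), and put $b_j=-C_j^2\geq2$. Let $(\alpha_j)$ and $(\beta_j)$, $0\leq j\leq s+1$, be the solutions of $u_{j-1}+u_{j+1}=b_ju_j$ with
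\[\alpha_{s+1}=0,\quad\alpha_s=1,\qquad\beta_0=0,\quad\beta_1=1.\]
These are the usual continued fraction sequences. They are strictly monotone, and $x$ is of type $\frac1n(1,q)$, where $n=n_x=\alpha_0=\beta_{s+1}$ and $q=q_x=\alpha_1$ are coprime. Put
\[N_x=\sum_{j=1}^s\frac{\alpha_j}{n}C_j,\qquad\Delta_x=\sum_{j=1}^s\Big(1-\frac{\beta_j}{n}\Big)C_j.\]
All these coefficients lie in $(0,1)$. The recursion and the adjunction formula give
\begin{equation}\label{chain}
N_x\cdot C_j=(K_S+\Delta_x)\cdot C_j=-\delta_{1j}=K_{\sF_S}\cdot C_j.
\end{equation}
In particular, near the string we have $L=K_{\sF_S}-N_x$ and $\lceil L\rceil=K_{\sF_S}$.

\begin{prop}\label{index}
We have $P(k!)=\frac12\big(v\,(k!)^2-w\,k!\big)+O(1)$ as $k\to\infty$. The function
\[\phi(m)=P(m+1)-P(m)-vm,\qquad m=2,4,6,\dots,\]
attains a minimum. If $r$ is the first point at which it does so, then $n_x$ divides $r$ for every $x$ of type \textup{(T)}. In particular, $v$, $w$ and $r$ depend only on $P$, and $rL$ is integral.
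\end{prop}

\begin{proof}
Let $m>0$ be even. Put
\[\Delta=\sum_{x\text{ of type (T)}}\Delta_x,\qquad B=\lceil mL-\Delta\rceil,\qquad\Lambda=\lceil L\rceil.\]
Away from the strings of type (T), the divisor $mL$ is integral and $B=mL$. The coefficients of $\Delta$ are less than $1$, so $B\geq\lfloor mL\rfloor$ and $B+\Lambda\geq\lfloor(m+1)L\rfloor$. Hence \eqref{leray} computes $P(m)$ from $B$ and $P(m+1)$ from $B+\Lambda$. Riemann--Roch on the smooth surface $S$ gives
\begin{equation}\label{difference}
P(m+1)-P(m)=\Lambda\cdot B+\tfrac12\Lambda\cdot(\Lambda-K_S)+\sum_x\big(\ell_x(B+\Lambda)-\ell_x(B)\big).
\end{equation}
We examine the terms that may depend on $m$.

\begin{enumerate}
\item \textit{The intersection number.} We have $\Lambda\cdot mL=vm$, and $B-mL$ is supported on the strings of type (T). By \eqref{chain}, only the first curve $C_1$ of each string contributes to $\Lambda\cdot(B-mL)$. The coefficient $t$ of $C_1$ in $mL$ is congruent to $-mq/n$ modulo $\bZ$. Its coefficient in $B$ is therefore $\lceil t-1+\frac1n\rceil=\lfloor t\rfloor$. As $\Lambda\cdot C_1=-1$, we get
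\[\Lambda\cdot B=vm+\sum_{x\text{ of type (T)}}\{-mq_x/n_x\}.\]

\item \textit{Points of type \textup{(T)}.} Let $M=mL-K_S-\Delta$. Then $B=K_S+\lceil M\rceil$ and $B+\Lambda=K_S+\lceil M+\Lambda\rceil$. By \eqref{chain}, $M\cdot C_j=\delta_{1j}$ and $(M+\Lambda)\cdot C_j=0$. So $\ell_x(B)=\ell_x(B+\Lambda)=0$ by Theorem~\ref{vanishing}.

\item \textit{Points of type \textup{(Q)}.} The line bundle $\cO_S(B)$ is trivial over a neighborhood of $x$. So $\ell_x(B)$ and $\ell_x(B+\Lambda)$ do not depend on $m$.

\item \textit{Cusps.} Near $\Gamma=\Gamma_x$ we have $B=mL$ and $B+\Lambda=(m+1)L$. Both $L$ and $K_S+\Gamma$ have degree zero on every component of $\Gamma$. Hence $\ell_x(jL-\Gamma)=0$ for all $j$ by Theorem~\ref{vanishing}. Since $\chi(\cO_\Gamma)=0$, we obtain
\[\varepsilon_x(j):=\ell_x(jL)=h^1(\cO_\Gamma(jL))=h^0(\cO_\Gamma(jL)).\]
This number is $1$ if $\cO_\Gamma(jL)$ is trivial and $0$ otherwise.
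\end{enumerate}

Substituting in \eqref{difference}, we find a constant $c$ such that
\begin{equation}\label{key}
\phi(m)=c+\sum_{x\text{ of type (T)}}\{-mq_x/n_x\}+\sum_{x\text{ of type (C)}}\big(\varepsilon_x(m+1)-\varepsilon_x(m)\big).
\end{equation}
Choose an even $m_0>0$ divisible by all $n_x$ and by the orders of those $\cO_{\Gamma_x}(L)$ which are torsion. Every summand in \eqref{key} takes its least value at $m_0$. Indeed, a fractional part vanishes there. A cusp term is identically zero if $\cO_{\Gamma_x}(L)$ is trivial or of infinite order, and otherwise it equals $-1$ at $m_0$. Consequently $\phi$ attains a minimum, and wherever it does so, every summand is minimal. Thus $\{-rq_x/n_x\}=0$, that is, $n_x\mid r$.

Finally, let $m$ be a multiple of $m_0$. Then $B=mL$, and the numbers $\ell_x(B)$ do not depend on $m$. By \eqref{leray}, $P(m)-\frac12(vm^2-wm)$ is constant for such $m$.
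\end{proof}

\begin{rmk}
By \cite[Theorem IV.2.2]{McQ08}, for a canonical model the bundles $\cO_{\Gamma_x}(L)$ have infinite order. Then \eqref{key} shows that $r$ is exactly the least common multiple of $2$ and the $n_x$. We do not use this.
\end{rmk}

\subsection{Embedding the minimal partial du Val resolution}
Let $(Y,\sG,D)$ be the minimal partial du Val resolution of $(X,\sF)$. Put $L_Y=K_\sG+D$, so that $L=\sigma^*L_Y$ and $\sG(-D)\cong\cO_Y(-L_Y)$.

\begin{prop}\label{embedding}
The divisors $rK_Y$ and $rL_Y$ are Cartier, $H=r(4r+10)(K_Y+4rL_Y)$ is very ample, and $\sG(-D)\otimes\cO_Y(3H)$ is globally generated.
\end{prop}

\begin{proof}\leavevmode
\begin{enumerate}
\item By Theorem~\ref{artin}, $Y$ is projective and $rL_Y$ is Cartier. Each singular point $y$ of $Y$ is du Val or of type $\frac1n(1,q)$ with $n\mid r$. So $rK_Y$ is Cartier. Also $-Z_y^2\leq r$: in the first case $-Z_y^2=2$, and in the second
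\[-Z_y^2=2+\sum_j(b_j-2)\leq n,\]
as one sees by summing the inequalities $\beta_{j+1}-2\beta_j+\beta_{j-1}\geq b_j-2$.

\item \textit{Claim.} $K_S+3rL$ is nef.

The argument is classical. By Theorem~\ref{vanishing}, $h^0(K_S+jrL)$ is a polynomial of degree two in $j\geq1$, so it is non-zero for some $j\in\{1,2,3\}$. Suppose that $(K_S+jrL)\cdot C<0$ for this $j$ and an irreducible curve $C$. Then $C^2<0$ and $K_S\cdot C<0$, so $C$ is a $(-1)$-curve. The minimal resolution $\pi$ does not contract it, so $rL\cdot C\geq1$ by \eqref{positive}. This gives $(K_S+jrL)\cdot C\geq0$, a contradiction. Hence $K_S+jrL$ is nef, and so is $K_S+3rL$.

\item Pushing forward, we see that $K_Y+3rL_Y$ is nef. So $A_0=K_Y+4rL_Y$ has positive square and is positive on every curve with $L_Y\cdot C>0$. By \eqref{positive}, any other irreducible curve is $f$-exceptional, and then $A_0\cdot C=K_Y\cdot C>0$. By the Nakai--Moishezon criterion, $A_0$ is ample.

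Now $A=rA_0$ is Cartier, and $A-K_Y=(r-1)A_0+4rL_Y$ is ample. Proposition~\ref{very_ample} with $e=r$ shows that $H$ is very ample.

\item For $j\geq1$, the divisor $jH-L_Y-K_Y=(jH-A_0)+(4r-1)L_Y$ is ample. By Theorem~\ref{vanishing},
\[H^1(Y,2H-L_Y)=H^2(Y,H-L_Y)=0.\]
So $\cO_Y(-L_Y)$ is $3$-regular with respect to $H$. By Mumford's theorem \cite[Theorem 1.8.5]{Laz04}, $\cO_Y(3H-L_Y)$ is globally generated. \qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{main}
For every function $P:\bZ_{\geq0}\to\bZ$, the triples in $\cS_P$ form a bounded set.
\end{thm}

\begin{proof}
For $H$ as in Proposition~\ref{embedding}, the Hodge index theorem gives
\[H^2\leq\frac{(H\cdot L_Y)^2}{L_Y^2}=\frac{r^2(4r+10)^2(w+4rv)^2}{v}.\]
The right side depends only on $P$, by Proposition~\ref{index}. Now apply Proposition~\ref{family}.
\end{proof}

\subsection{An example on saturation}
The following example plays no role in the proof. It shows that the sheaf $\cF$ in Theorem~\ref{intro_main} cannot be required to be saturated.

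\begin{eg}\label{unsaturated}
Let $p:Y\to\bP^1$ be a Weierstrass elliptic surface with $\chi(\cO_Y)=3$ and $36$ irreducible nodal fibers. Let $F$ be a fiber, $D$ the zero section, and $\sG$ the foliation by the fibers. Then $K_Y\sim F$, $K_\sG\sim3F$ and $D^2=-3$. The divisor $K_\sG+D$ has square $3$, is trivial on $D$, and is positive on all other irreducible curves. Since $D$ is transverse to $\sG$, contracting it gives a log canonical model of general type with minimal partial du Val resolution $(Y,\sG,D)$.

Let $\cY\to T$ be a flat projective family over an integral base with $Y$ as a fiber. Let $\cF\subset T_{\cY/T}$ be a rank one subsheaf with $\cF|_Y\cong\sG(-D)$. Each nearby fiber $Y_t$ is smooth, and its canonical pencil $p_t$ has irreducible fibers, $36$ of them nodal. Moreover $\cF|_{Y_t}\cong\cO(-L_t)$ with $L_t^2=3$ and $L_t\cdot F=1$.

The composite $\cO(-L_t)\to T_{Y_t}\to p_t^*T_{\bP^1}$ is a section of $L_t+2F$ vanishing at the nodes. If it were non-zero, its divisor would consist of a section of $p_t$ and at least $36$ fibers. Its square would be at least $69$, whereas $(L_t+2F)^2=7$. So $\cO(-L_t)\to T_{Y_t}$ factors through $\ker dp_t\cong\cO(-3F)$, and it vanishes along a curve because $(L_t-3F)\cdot F=1$. This happens on all nearby fibers, so $\cF$ is not saturated.
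\end{eg}

\begin{thebibliography}{Che21b}

\bibitem[Art62]{Art62}
M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[Art66]{Art66}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[Bau99]{Bau99}
T.~Bauer, \emph{Seshadri constants on algebraic surfaces}, Math. Ann. \textbf{313} (1999), 547--583.

\bibitem[Che21a]{Che21a}
Y.-A. Chen, \emph{Boundedness of minimal partial du Val resolutions of canonical surface foliations}, Math. Ann. \textbf{381} (2021), 557--573.

\bibitem[Che21b]{Che21b}
Y.-A. Chen, \emph{Log canonical models of foliated surfaces}, arXiv:2103.12669.

\bibitem[Che23]{Che23}
Y.-A. Chen, \emph{Log canonical foliation singularities on surfaces}, Math. Nachr. \textbf{296} (2023); arXiv:2104.00591.

\bibitem[CZ26]{CZ26}
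Y.-A. Chen and M.~Zhu, \emph{Boundedness of polarized foliated surfaces}, arXiv:2607.28586.

\bibitem[Dem92]{Dem92}
J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math., vol. 1507, Springer, 1992, pp.~87--104.

\bibitem[Gro61]{Gro61}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, exp. 221 (1960/61).

\bibitem[Gro66]{Gro66}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[HL21]{HL21}
C.~D. Hacon and A.~Langer, \emph{On birational boundedness of foliated surfaces}, J. Reine Angew. Math. \textbf{770} (2021), 205--229.

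\bibitem[Lan01]{Lan01}
A.~Langer, \emph{Adjoint linear systems on normal log surfaces}, Compositio Math. \textbf{129} (2001), 47--66.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LMX23]{LMX23}
J.~Liu, F.~Meng, and L.~Xie, \emph{Complements, index theorem, and minimal log discrepancies of foliated surface singularities}, arXiv:2305.06493.

\bibitem[McQ08]{McQ08}
M.~McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. \textbf{4} (2008), 877--1012.

\bibitem[Pas24]{Pas24}
A.~Passantino, \emph{Numerical conditions for the boundedness of foliated surfaces}, arXiv:2412.05986.

\bibitem[Sak84]{Sak84}
F.~Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984), 877--887.

\bibitem[SS23]{SS23}
C.~Spicer and R.~Svaldi, \emph{Effective generation for foliated surfaces: results and applications}, J. Reine Angew. Math. \textbf{795} (2023), 45--84.

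\bibitem[SSV25]{SSV25}
C.~Spicer, R.~Svaldi, and S.~Velazquez, \emph{On moduli of foliated surfaces}, arXiv:2511.13491.

\end{thebibliography}

\end{document}
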